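\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\LA}{\mathcal{LA}}
\newcommand{\Man}{\mathbf{Man}_{\mathrm{sub}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{A Short Proof of Descent for Lie Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We give a short proof of Waldron's theorem that Lie algebroids form a stack for the submersion topology. A descent datum is an equivalence relation on the total space of a Lie algebroid, and each local section of the submersion gives an idempotent endomorphism that chooses representatives. These idempotents make the quotient a vector bundle, and a one-line computation gives it a differential. We also treat representations and recover the description of Lie algebroids over a differentiable stack by $\LA$-groupoids.

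\section{Introduction}

A differentiable stack can be presented by many different atlases. A structure defined on an atlas belongs to the stack itself provided that structures of this kind descend along surjective submersions.

For Lie algebroids, descent is less obvious than for vector bundles. Pulling back along a submersion raises the rank, so a descent datum for a Lie algebroid is not a descent datum for its underlying bundle. Pullbacks along other maps may fail to exist, so the submersion topology cannot simply be exchanged for the open cover topology.

In \cite[Theorem 4.9]{Wa}, Waldron proves that Lie algebroids do descend, and he bases his theory of Lie algebroids over stacks on this result. His argument adapts the one given for algebraic varieties by Beilinson and Bernstein \cite[Lemma 1.5.4]{BB}. He first glues anchors, brackets and morphisms over open covers, and then reduces to a submersion with a global section. Next he shows that the section is transverse to the anchor, so that one can pull back along it. Finally, two computations with the cocycle show that this pullback is quasi-inverse to the descent functor.

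In this paper we prove the same theorem (Theorem \ref{descent}) directly, for all covering families at once. The descended object is the quotient $q:A\to B$ of the given Lie algebroid by an equivalence relation. Locally on the base there is a section $\iota$ of $q$ for which $r=\iota q$ is an endomorphism of the Lie algebroid $A$. The differential of $B$ is then $\dd_B=\iota^*\dd_Aq^*$, and the only thing to check is
$$q^*\dd_B=r^*\dd_Aq^*=\dd_Ar^*q^*=\dd_Aq^*.$$
Open covers need no separate treatment, there is no reduction to global sections and no transversality argument, and no bracket is computed. Compatibility with the descent datum holds by construction. The only facts about Lie algebroids that we use are their description by differentials and the universal property of pullbacks.

Several of the ideas have earlier sources. In \cite{HM}, Higgins and Mackenzie construct quotients of Lie algebroids by ideal systems; in \cite{CO}, Cabrera and Ortiz single out the quotients `of pullback type', to which ours belong. In \cite{ZZ}, Zambon and Zhu obtain quotients along simple foliations by restricting the differential to invariant forms, as we do in effect. These results assume that the bracket or the differential satisfies certain invariance conditions, and we do not use them. Reading a cocycle as an action of a tangent groupoid is due to Waldron \cite[Proposition 6.10]{Wa}, and our local model for $B$ is the bundle underlying his pullback along a section. The use of a section to split a quotient is the split coequaliser argument of general descent theory \cite{BR}, \cite[VI.6]{ML}. Our contribution is the short route through these ideas.

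Section \ref{background} collects the standard facts that we need. The whole proof of the descent theorem is in \ref{data} and \ref{proof}, and \ref{rep} extends it to representations. Section \ref{stacks}, which is not needed for that proof, recovers Waldron's descriptions of Lie algebroids over a stack by atlases and by $\LA$-groupoids.

\section{Lie Algebroids}\label{background}

Manifolds need not be Hausdorff or second countable, dimensions and ranks are locally constant, and brackets are defined on local sections. Nothing is lost under stricter conventions, since the object we construct is a vector bundle over a given manifold. A \emph{bundle map} is a smooth fibrewise linear map covering a smooth map of bases. The anchors of $A$ and $B$ are written $a$ and $b$. For general background see \cite{Mac}.

\subsection{The de Rham algebra}\label{deRham}

For a vector bundle $A$, let $\Omega_A$ be the sheaf of sections of $\bigwedge^\bullet A^*$. We use the following description, due to Vaintrob \cite{Va}. Lie algebroid structures on $A$ correspond bijectively to $\mathbb R$-linear derivations $\dd_A$ of $\Omega_A$ of degree one with $\dd_A^2=0$. A bundle map $F:A\to B$ between Lie algebroids is a morphism if and only if $F^*\dd_B=\dd_AF^*$. A morphism covering $g$ satisfies $bF=g_*a$.

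\begin{Lemma}\label{cancel}
Let $q:A\to B$ be a morphism of Lie algebroids which covers a surjection and is surjective on each fibre. If $\rho:B\to B'$ is a bundle map to a Lie algebroid and $\rho q$ is a morphism, then $\rho$ is a morphism.
\end{Lemma}

\begin{proof}
The map $q^*$ is injective, and $q^*(\dd_B\rho^*-\rho^*\dd_{B'})=\dd_A(\rho q)^*-(\rho q)^*\dd_{B'}=0$.
\end{proof}

In particular, a bijective morphism covering an identity map is an isomorphism.

\subsection{Pullbacks of Lie algebroids}\label{pullbacks}

We recall the following from \cite{HM}. Let $p:X\to Y$ be a submersion and $B$ a Lie algebroid over $Y$. Then
$$p^!B=TX\times_{TY}B=\{(v,\beta)\mid p_*v=b\beta\}$$
is a Lie algebroid over $X$ with anchor $(v,\beta)\mapsto v$, and the projection $p^!B\to B$ is a morphism covering $p$. It has a universal property: if $A$ is a Lie algebroid over $Z$, $g:Z\to X$ is any smooth map, and $F:A\to B$ is a morphism covering $pg$, then
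\begin{equation}\label{universal}
A\to p^!B,\qquad \xi\mapsto(g_*a\xi,F\xi)
\end{equation}
is a morphism covering $g$.

Let $\LA_Y$ be the category of Lie algebroids over $Y$ and all morphisms covering $\id_Y$. Setting $(p^!\rho)(v,\beta)=(v,\rho\beta)$ makes $\LA$ a weak presheaf of categories on $\Man$, the category of manifolds and submersions. The canonical isomorphisms between iterated pullbacks only insert or delete redundant coordinates, and we suppress them.

\section{The stack of Lie algebroids}

\subsection{Descent data}\label{data}

A covering family for the submersion topology is a jointly surjective family of submersions $X_i\to Y$. Put $X=\coprod X_i$ and let $p:X\to Y$ be the induced surjective submersion. Objects and morphisms over a disjoint union are families of objects and morphisms over its pieces, so descent data for the family are the same as descent data for $p$.

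Let $t,s:X\times_YX\to X$ be the first and second projections. A \emph{descent datum} is a Lie algebroid $A$ over $X$ with an isomorphism $\psi:s^!A\to t^!A$ satisfying $\psi_{12}\psi_{23}=\psi_{13}$ over $X\times_YX\times_YX$. Morphisms of descent data are morphisms in $\LA_X$ that commute with the isomorphisms $\psi$. They form a category $\mathrm{Des}(p,\LA)$.

Since $T(X\times_YX)=TX\times_{TY}TX$, an element of $s^!A$ has the form $((v,a\xi),\xi)$, where $v\in TX$, $\xi\in A$ and $p_*v=p_*a\xi$. As $\psi$ preserves anchors, we can define $v\cdot\xi\in A$ for all such $v$ and $\xi$ by
$$\psi((v,a\xi),\xi)=((v,a\xi),\,v\cdot\xi).$$
Then
\begin{equation}\label{rules}
a(v\cdot\xi)=v,\qquad u\cdot(v\cdot\xi)=u\cdot\xi,\qquad (a\xi)\cdot\xi=\xi.
\end{equation}
The first rule says that $\psi$ lands in $t^!A$. The second is the cocycle condition evaluated on $((u,v,a\xi),\xi)$. For the third, put $\eta=(a\xi)\cdot\xi$. The first two rules give $a\eta=a\xi$ and $(a\xi)\cdot\eta=(a\xi)\cdot\xi$, so $\eta=\xi$ because $\psi$ is injective.

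In this notation, a morphism $\chi$ of descent data is a morphism in $\LA_X$ with $\chi(v\cdot\xi)=v\cdot\chi(\xi)$. The canonical descent datum on $p^!B$ is $v\cdot(w,\beta)=(v,\beta)$.

\begin{Lemma}\label{retraction}
If $(A,\psi)$ is a descent datum and $f:U\to X$ is a local section of $p$, then
$$r_f:A|_{p^{-1}U}\to A|_{p^{-1}U},\qquad r_f(\xi)=(f_*p_*a\xi)\cdot\xi$$
is a morphism of Lie algebroids covering $fp$.
\end{Lemma}

\begin{proof}
Applying \eqref{universal} to the inclusion $A|_{p^{-1}U}\to A$ and the map $g=(fp,\id):p^{-1}U\to X\times_YX$ gives a morphism $h_f:A|_{p^{-1}U}\to s^!A$. The map $r_f$ is $h_f$ followed by $\psi$ and the projection $t^!A\to A$.
\end{proof}

\subsection{Descent along submersions}\label{proof}

\begin{Theorem}\label{descent}
For every surjective submersion $p:X\to Y$, the functor $p^!:\LA_Y\to\mathrm{Des}(p,\LA)$ is an equivalence of categories. Thus $\LA$ is a stack on $\Man$ for the submersion topology.
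\end{Theorem}

\begin{proof}
\emph{The functor is fully faithful.} Let $\chi:p^!B\to p^!B'$ be a morphism of descent data, and let $q,q'$ be the projections to $B,B'$. Since $\chi$ preserves anchors, $\chi(w,\beta)=(w,\beta')$ for some $\beta'$. Acting by $v$ gives $\chi(v,\beta)=(v,\beta')$, so $\beta'$ depends only on $\beta$. Hence there is a unique map $\rho:B\to B'$ with $\chi(v,\beta)=(v,\rho\beta)$. Over the domain of a local section $f$ we have $\rho\beta=q'\chi(f_*b\beta,\beta)$, so $\rho$ is a bundle map covering $\id_Y$. As $\rho q=q'\chi$, it is a morphism by Lemma \ref{cancel}.

It remains to show that every descent datum $(A,\psi)$ comes from a Lie algebroid $B$ over $Y$.

\medskip
\emph{The set $B$.} By \eqref{rules}, the relation $\xi\sim v\cdot\xi$ is an equivalence relation on $A$. Let $q:A\to B$ be the quotient map of sets. Define $b:B\to TY$ by $bq=p_*a$, and use $b$ to regard $B$ as a set over $Y$. By \eqref{rules} again, a class $\beta$ contains exactly one element with anchor $v$ for each $v\in TX$ with $p_*v=b\beta$. In other words,
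\begin{equation}\label{comparison}
(a,q):A\to TX\times_{TY}B
\end{equation}
is a bijection. It sends $v\cdot\xi$ to $(v,q\xi)$.

\medskip
\emph{The vector bundle $B$.} For a local section $f:U\to X$ and $\beta\in B|_U$, let $\iota_f\beta$ be the element of the class $\beta$ with anchor $f_*b\beta$. Then
\begin{equation}\label{split}
q\iota_f=\id,\qquad \iota_fq=r_f.
\end{equation}
So $r_f$ restricts to an idempotent endomorphism of the vector bundle $f^*A=A|_{f(U)}$, and $\iota_f$ maps $B|_U$ bijectively onto its image. This image is a subbundle, because the rank of an idempotent equals its trace and is therefore locally constant. Use $\iota_f$ to make $B|_U$ a vector bundle.

For two local sections $f,g$, we have $\iota_f=r_f\iota_g$ and $\iota_g=r_g\iota_f$ on the overlap of their domains. Since $r_f$ and $r_g$ are bundle maps, the two structures agree there, and $B$ is a vector bundle over $Y$. The formulas $\iota_fq=r_f$ and $b=p_*a\iota_f$ show that $q$ and $b$ are bundle maps.

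\medskip
\emph{The Lie algebroid $B$.} Over the domain of $f$, define $\dd_B=\iota_f^*\dd_Aq^*$. By \eqref{split} and Lemma \ref{retraction},
$$q^*\dd_B=r_f^*\dd_Aq^*=\dd_Ar_f^*q^*=\dd_Aq^*.$$
Now $q^*$ is an injective homomorphism of graded algebras, having the left inverse $\iota_f^*$. So this identity shows that $\dd_B$ is independent of $f$, and that it is a derivation of $\Omega_B$ of degree one and square zero. By \ref{deRham}, $B$ is a Lie algebroid and $q$ is a morphism. The anchor of $B$ composed with $q$ is therefore $p_*a$, so this anchor is $b$.

By \eqref{universal}, the bijection \eqref{comparison} is a morphism $A\to p^!B$ covering $\id_X$, and hence an isomorphism. It sends $v\cdot\xi$ to $(v,q\xi)=v\cdot(a\xi,q\xi)$, so it is an isomorphism of descent data.
\end{proof}

\begin{Remark}
Open covers and \'etale covers are special cases of the theorem. Also, \eqref{comparison} shows that $a$ is surjective exactly when $b$ is, so transitive Lie algebroids satisfy descent as well.
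\end{Remark}

\subsection{The stack $\mathrm{Rep}$ of representations}\label{rep}

A representation of $A$ on a vector bundle $E$ is a differential $\nabla$ on $\Omega_A\otimes E$ that satisfies the Leibniz rule over $\dd_A$. Its pullback along a submersion $p$ is the unique representation of $p^!A$ on $p^*E$ for which pulling back forms is a chain map; see \cite{Cr}. The category $\mathrm{Rep}_X$ has as objects the triples $(A,E,\nabla)$ over $X$. A morphism is a pair of a Lie algebroid morphism $\rho:A\to A'$ and a bundle map $\lambda:E\to E'$, both covering $\id_X$, with $\rho^*\nabla'(\lambda e)=\lambda(\nabla e)$ for all local sections $e$ of $E$. The next result is \cite[Proposition 4.11]{Wa}.

\begin{Proposition}
The weak presheaf $\mathrm{Rep}$ is also a stack on $\Man$ for the submersion topology.
\end{Proposition}

\begin{proof}
By Theorem \ref{descent} and ordinary descent for vector bundles, we may take a descent datum to be $(A,p^*F,\nabla)$, with $A=p^!B$ and the canonical cocycles. Let $\sigma,\tau:s^!A\to A$ be the projection and the map $((v,a\xi),\xi)\mapsto v\cdot\xi$. Then
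$$q\sigma=q\tau,\qquad \sigma h_f=\id,\qquad \tau h_f=\iota_fq.$$
All these maps lie over $Y$, so they act on forms with values in $F$. Compatibility of $\nabla$ with the cocycles says that $\sigma^*$ and $\tau^*$ are chain maps to one and the same complex of forms on $s^!A$. Hence $\tau^*\nabla q^*=\sigma^*\nabla q^*$, and the operator $\nabla_B=\iota_f^*\nabla q^*$ satisfies
$$q^*\nabla_B=h_f^*\tau^*\nabla q^*=h_f^*\sigma^*\nabla q^*=\nabla q^*.$$
Since $q^*$ is injective, $\nabla_B$ is independent of $f$ and is a representation of $B$ on $F$. The same identity says that its pullback is $\nabla$.

A morphism between two canonical descent data is $(p^!\rho,p^*\lambda)$ for a unique pair $(\rho,\lambda)$. The required equation $\rho^*\nabla_{B'}(\lambda e)=\lambda(\nabla_Be)$ holds after applying $q^*$, and therefore holds.
\end{proof}

\section{Lie algebroids over differentiable stacks}\label{stacks}

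The statements in this section are Theorem 6.23 and Proposition 5.2 of \cite{Wa}. The first proof condenses Waldron's by using \eqref{universal} throughout. The second is the usual argument with an atlas \cite{He}, written with our quotients.

\subsection{Lie algebroids and $\LA$-groupoids}

A \emph{Lie algebroid over a Lie groupoid} $G\rightrightarrows X$ is a Lie algebroid $A$ over $X$ with an isomorphism $\psi:s^!A\to t^!A$ satisfying the cocycle condition. Write $\psi(v,\xi)=(v,v\xi)$ for $v\in TG$. As in \ref{data}, the cocycle condition reads $(vw)\xi=v(w\xi)$, and it forces units to act trivially. So, by \eqref{universal}, $\psi$ is the same as an action of $TG\rightrightarrows TX$ on $A$ along $a$ whose action map $\tau:s^!A\to A$ is a morphism covering $t$. A morphism of such objects consists of a groupoid morphism $\phi$ and a Lie algebroid morphism $\rho$, covering the same map, with $\rho(v\xi)=(\phi_*v)(\rho\xi)$. Those with $\phi=\id$ form the category $\LA_G$.

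An \emph{$\LA$-groupoid} over $G$ is a Lie groupoid $H\rightrightarrows A$, where $H$ and $A$ are Lie algebroids over $G$ and $X$, whose structure maps are morphisms covering those of $G$. It is \emph{!-vacant} if its anchor and source give an isomorphism $H\to s^!A$.

\begin{Theorem}\label{vacant}
Forming the action groupoid $s^!A\rightrightarrows A$ is an equivalence from Lie algebroids over Lie groupoids to !-vacant $\LA$-groupoids. It preserves base groupoids and the morphisms between them.
\end{Theorem}

\begin{proof}
The source $\sigma$ and target $\tau$ of the action groupoid are morphisms. Its multiplication, unit and inverse are
$$((v,w\xi),(w,\xi))\mapsto(vw,\xi),\qquad \xi\mapsto(1_{a\xi},\xi),\qquad (v,\xi)\mapsto(v^{-1},v\xi).$$
These have the form \eqref{universal} with $F=\sigma\,\pr_2$, $\id$ and $\tau$ respectively, so they are morphisms too.

Conversely, let $H$ be !-vacant. Identify it with $s^!A$, and define $v\xi$ to be the target of $(v,\xi)$. The anchor $H\to TG$ is a groupoid morphism, and an arrow is determined by its anchor and source. This forces the three formulas above, and taking targets in the first two gives the axioms of an action.

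Finally, a morphism of !-vacant $\LA$-groupoids commutes with anchors and sources, so it is $(v,\xi)\mapsto(\phi_*v,\rho\xi)$. Any such map is a Lie algebroid morphism by \eqref{universal}, and it is a groupoid morphism exactly when $\rho$ is equivariant.
\end{proof}

\subsection{Lie algebroids in terms of atlases}

Let $\mathfrak X$ be a differentiable stack. The category $\mathfrak X_{\mathrm{sub}}$ has as objects the representable submersions $U\to\mathfrak X$ from manifolds. Its morphisms are submersions $g:U\to V$ together with a 2-isomorphism over $\mathfrak X$. A \emph{Lie algebroid over $\mathfrak X$} assigns, functorially, a Lie algebroid $A_U$ over $U$ to each object, and to each $g$ a morphism $A_U\to A_V$ covering it such that $A_U\to g^!A_V$ is an isomorphism. With base-preserving natural transformations, these form a category $\LA_{\mathfrak X}$.

\begin{Theorem}
Let $X\to\mathfrak X$ be an atlas and $G=X\times_{\mathfrak X}X$. Sending a Lie algebroid over $\mathfrak X$ to $A_X$, with the cocycle $s^!A_X\cong A_G\cong t^!A_X$, is an equivalence $\LA_{\mathfrak X}\simeq\LA_G$. Hence $\LA_{\mathfrak X}$ is equivalent to the category of !-vacant $\LA$-groupoids over $G$.
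\end{Theorem}

\begin{proof}
For an object $U$, put $P_U=U\times_{\mathfrak X}X$. It has a surjective submersion $\pi$ to $U$ and a submersion $\epsilon$ to $X$, and there is a submersive groupoid morphism $\delta:P_U\times_UP_U\to G$ covering $\epsilon$. Given $(A,\psi)\in\LA_G$, the pair $(\epsilon^!A,\delta^!\psi)$ is a descent datum for $\pi$. Let $A_U$ be its quotient, as in Theorem \ref{descent}.

A morphism $g:U\to V$ induces, functorially, a submersion $\hat g:P_U\to P_V$ that commutes with $\epsilon$ and $\delta$. So $(w,\xi)\mapsto(\hat g_*w,\xi)$ passes to a map $A_U\to A_V$. This is a bundle map, as one sees using $\iota_f$, and a morphism by Lemma \ref{cancel}. The map $A_U\to g^!A_V$ is bijective, since its pullback along $\pi$ is the canonical isomorphism $\epsilon^!A\cong\hat g^!\epsilon^!A$. We have thus defined a functor $\LA_G\to\LA_{\mathfrak X}$.

Start with $(A,\psi)$. For $U=X$ we have $P_X=G$, $\pi=t$ and $\epsilon=s$, and the quotient map is $\tau:s^!A\to A$. For $U=G$, the manifold $P_G$ consists of composable pairs, and $\hat s$ and $\hat t$ are the second projection and the multiplication. So the class of $((v,w),\xi)$ in $A_G$ has anchor $v$, and its two images in $A$ are $w\xi$ and $v(w\xi)$. This recovers $\psi$.

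Start instead with a Lie algebroid over $\mathfrak X$. Apply it to the equalities $\pi\,\pr_1=\pi\,\pr_2$, $\epsilon\,\pr_1=t\delta$ and $\epsilon\,\pr_2=s\delta$ in $\mathfrak X_{\mathrm{sub}}$. They show that $\epsilon^!A_X\cong A_{P_U}\cong\pi^!A_U$ is an isomorphism of descent data. Passing to quotients recovers $A_U$, naturally in $U$. Both identifications commute with morphisms of the given data, so the two functors are quasi-inverse. The last assertion follows from Theorem \ref{vacant}.
\end{proof}

\section{Notation}

\begin{itemize}
\item $p_*$ -- the tangent map of $p$
\item $p^!B$ -- the Lie algebroid pullback of $B$
\item $\Omega_A$, $\dd_A$ -- the de Rham sheaf of $A$ and its differential
\item $v\cdot\xi$ -- the element with anchor $v$ that is equivalent to $\xi$
\item $q:A\to B$ -- the quotient by a descent datum
\item $\iota_f$, $r_f$ -- the section of $q$ and the idempotent given by a local section $f$
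\end{itemize}

\end{document}
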